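\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\let\Re\relax
\let\Im\relax
\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\Im}{Im}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\bz}{\bar\zeta}
\newcommand{\beth}{}
\newcommand{\ethb}{\bar\eth}

\title{Twisting Kerr-Schild Double Copies and Accelerating Complex Worldlines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the four-dimensional Kerr-Schild metrics on a Minkowski background whose geodesic congruence twists and whose source is null dust. No symmetry is assumed. These metrics are exactly the double copies of decaying gauge potentials that lie along a twisting shear-free congruence and have a current in the same direction. Locally they form three families: the congruence is invariant under a translation, or under a dilatation, or it solves a quartic built from a concircular tensor. The third family contains explicit solutions with no Killing vector. We then determine which accelerating complex Li\'enard-Wiechert worldlines have a double copy of this kind, a case left open by Bah, Dempsey and Weck. With twist, the worldline must be a conic of a special form, and every such conic works.
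\end{abstract}

\section{Introduction}

The double copy expresses gravitational amplitudes through products of gauge theory data \cite{BCJ}. For Kerr-Schild spacetimes it has an exact classical counterpart, which pairs a metric $\eta_{\mu\nu}+\phi k_\mu k_\nu$ with a gauge potential $\phi k_\mu$ \cite{MOW}. The pairing survives in the presence of radiation: an accelerating mass that emits null dust is paired with an accelerating charge that emits a null current \cite{Luna}. One would like to know every solution to which it applies.

Bah, Dempsey and Weck \cite{BDW} approached this question from the gauge theory. They gave a necessary condition for a Maxwell field to be a single copy. They also organized the known four-dimensional examples using Newman's fields of charges on complex worldlines \cite{Newman}. Real worldlines give the Schwarzschild metric and Kinnersley's accelerating mass \cite{Kinnersley}, and a straight worldline with an imaginary displacement gives Kerr. They left open the worldlines that are both complex and accelerating, and suggested that the construction might fail for them.

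The vacuum part of the problem is understood. The diverging vacuum Kerr-Schild metrics were found in \cite{KS,DKS}, and all of them have a single copy \cite{Easson}. With null dust and twist, earlier results rely on extra assumptions. Kramer found a radiating Kerr metric and Herlt determined the axisymmetric solutions \cite{Herlt}; see \cite{Exact} for a review. Ivanov found the solutions with a separated exponential dependence on retarded time \cite{Ivanov}. It is also known that the Bondi news of such metrics vanishes \cite{Natorf,IvanovNews}. We know of no classification without a symmetry or a separation ansatz.

In this paper we give that classification. The main step is to show that twist forces the dependence on retarded time to obey a linear equation with constant coefficients, of order at most two. It follows that the Kerr-Schild vector is always normalized by
\begin{equation}\label{eq:main}
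L_{\mu\nu}k^\mu k^\nu=1,\qquad L_{\mu\nu}=\epsilon\,x_\mu x_\nu+c_\mu x_\nu+x_\mu c_\nu+B_{\mu\nu},
\end{equation}
with real constants $\epsilon$, $c_\mu$ and $B_{\mu\nu}$. This generalizes the condition $k_0=1$ of the stationary double copy. Apart from two degenerate cases, $L$ also determines the congruence algebraically. As an application, we find that the twisting congruence of a non-null complex worldline carries a null dust metric if and only if
\begin{equation}\label{eq:conic}
z^\mu(w)=x_0^\mu+f(w)\,\lambda^\mu+i\dot f(w)\,a^\mu,\qquad \dddot f=\epsilon\dot f,
\end{equation}
in some parameter $w$. Here $x_0$, $\lambda$, $a$ and $\epsilon$ are real, and $f$ is nonconstant and real for real $w$.

In section \ref{sec:ks} we reduce the Einstein and Maxwell equations to one common equation. In section \ref{sec:class} we solve it and exhibit solutions without symmetry. In section \ref{sec:worldlines} we treat complex worldlines. The longer derivations are in the appendices. All statements are local, and all fields are smooth.

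\section{Radiating Kerr-Schild Metrics and Their Single Copies}\label{sec:ks}

In section \ref{sec:cong} we set up coordinates adapted to a shear-free congruence, following \cite{DKS}. In section \ref{sec:sources} we state the field equations in both theories, and in section \ref{sec:condition} we compare them.

\subsection{Shear-Free Congruences}\label{sec:cong}

We write the background metric as $\eta=-2\,du\,dv+2\,dy\,d\bar y$ and use it for all dot products. A null direction is labeled by a complex number $\zeta$, through
\begin{equation}
\ell=du+\bz\,dy+\zeta\,d\bar y+\zeta\bz\,dv,\qquad m=\frac{\partial\ell}{\partial\bz}=dy+\zeta\,dv .
\end{equation}
Then $\eta=-2\ell\,dv+2m\bar m$. The polynomials of degree at most one in each of $\zeta$ and $\bz$ are the functions $e\cdot\ell$, with $e$ a constant vector. Such a polynomial, regarded as a form of bidegree $(1,1)$, factorizes exactly when $e$ is null. Similarly, the polynomials of degree at most two in each variable are the functions $B(\ell,\ell)=B_{\mu\nu}\ell^\mu\ell^\nu$, with $B$ constant, symmetric and traceless. Real polynomials correspond to real $e$ and $B$.

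A congruence is a function $\zeta(x)$. It is geodesic and shear-free when $d\zeta$ is a combination of $\ell$ and $m$. The functions $\zeta$, $V=x\cdot\ell$ and $X=x\cdot\bar m$ are then constant along the rays, and
\begin{equation}\label{eq:forms}
\ell=dV-X\,d\zeta-\bar X\,d\bz,\qquad m=d\bar X-v\,d\zeta .
\end{equation}
If the congruence expands or twists, $(V,\zeta,\bz)$ are coordinates on the space of rays. Together with $v$ they are coordinates on spacetime, and $\ell^\mu\partial_\mu=-\partial_v$. Define
\begin{equation}
D=\partial_\zeta+X\partial_V,\qquad \bar D=\partial_{\bz}+\bar X\partial_V ,
\end{equation}
so that $X=DV$. Subscripts $V$, $\zeta$ and $\bz$ will denote partial derivatives. The shear-free condition is $\bar D\bar X=0$, or
\begin{equation}\label{eq:shearfree}
D^2V=\bar D^2V=0 .
\end{equation}
It gives
\begin{equation}\label{eq:Z}
m=-Z\,d\zeta+\bar X_V\,\ell,\qquad Z\equiv v-D\bar X=r+i\Sigma,\qquad [D,\bar D]=-2i\Sigma\,\partial_V .
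\end{equation}
The complex expansion of $-\ell$ is $1/Z$, so the congruence twists where $\Sigma\neq0$. We will often use the following fact. On a twisting congruence, a real function of the rays that is annihilated by $D$ is constant. Indeed, it is also annihilated by $\bar D$, and hence by $[D,\bar D]$.

\subsection{Null Dust and Null Currents}\label{sec:sources}

Consider $g=\eta+\phi\,\ell\ell$, where $\ell$ is geodesic and both $\phi$ and the twist are nonzero. By a null dust source we mean that the Ricci tensor is a multiple, possibly zero, of the square of a null covector. This holds if and only if $\ell$ is shear-free and
\begin{equation}\label{eq:einstein}
\phi=\frac{2\M r}{|Z|^2},\qquad D\M+3X_V\M=0,
\end{equation}
where $\M$ is a real function on the space of rays. The Ricci tensor is then
\begin{equation}\label{eq:ricci}
R_{\mu\nu}=-\frac{2\M_V}{|Z|^2}\,\ell_\mu\ell_\nu .
\end{equation}

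Next consider a real potential $A=\psi\ell$ on a twisting shear-free congruence, with $\psi\to0$ as $r\to\infty$. Its current $j^\mu=\partial_\nu F^{\mu\nu}$ is a multiple of $\ell^\mu$ if and only if
\begin{equation}\label{eq:maxwell}
\psi=\frac{\Q r}{|Z|^2},\qquad D\Q+2X_V\Q=0,
\end{equation}
where $\Q$ is a real function on the space of rays. The current is then
\begin{equation}\label{eq:current}
j^\mu=-\frac{\Q_V}{|Z|^2}\,\ell^\mu .
\end{equation}
These reductions are essentially those of \cite{DKS,Exact}. We derive them in our notation in Appendix \ref{app:field}.

\subsection{The Single Copy Condition}\label{sec:condition}

The differential equations in \eqref{eq:einstein} and \eqref{eq:maxwell} differ only by a weight. Set $\M=MP^{-3}$ and $\Q=qP^{-2}$, with nonzero constants $M$ and $q$. Both equations become
\begin{equation}\label{eq:P}
DP=X_VP,\qquad P\ \text{real and nonzero}.
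\end{equation}
The ratio of two solutions is real and annihilated by $D$. A twisting congruence therefore admits at most one $P$, up to a constant factor. With $k=\ell/P$ and $\theta=-\frac12\partial_\mu k^\mu=r/(P|Z|^2)$, the fields are
\begin{equation}\label{eq:dc}
g_{\mu\nu}=\eta_{\mu\nu}+2M\theta\,k_\mu k_\nu,\qquad A_\mu=q\theta\,k_\mu ,
\end{equation}
and their sources are
\begin{equation}\label{eq:dcsources}
j_\mu=\frac{2qP_V}{P^2|Z|^2}\,k_\mu,\qquad R_{\mu\nu}=\frac{3M}{q}\,j_\mu k_\nu .
\end{equation}

This is a necessary and sufficient condition for a double copy. \emph{A nonzero decaying potential along a twisting shear-free congruence is the single copy \eqref{eq:dc} of a null dust metric if and only if its current lies along the congruence. Every twisting null dust metric arises in this way.} The eigenvector condition of \cite{BDW}, by comparison, holds for any potential along any null geodesic congruence.

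Without twist, \eqref{eq:P} can always be solved. If $\Sigma\equiv0$, then $\ell=P\,ds$ for some functions $P$ and $s$, and $D$ is the $\zeta$ derivative at fixed $s$. Equation \eqref{eq:shearfree} gives $V=z(s)\cdot\ell$ for a real curve $z(s)$, and $P=\dot z\cdot\ell$. The mass $M$ may be any function of $s$. These are the metrics of \cite{Kinnersley,Luna}. With twist, \eqref{eq:P} is overdetermined, and our task is to find the congruences on which it has a solution.

\section{Classification of Twisting Double Copies}\label{sec:class}

We state the classification in section \ref{sec:families} and derive it in section \ref{sec:construction}. In section \ref{sec:nosym} we write out a family of solutions with no symmetry.

\subsection{The Three Families}\label{sec:families}

The tensors $L_{\mu\nu}$ in \eqref{eq:main} are the concircular tensors of Minkowski space, familiar from the separation of variables in confocal coordinates \cite{RM}. To each of them we associate
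\begin{equation}\label{eq:quartic}
\Delta(x,\zeta)=L(\ell,\ell)\,L(m,m)-L(\ell,m)^2 .
\end{equation}
This Gram determinant is unchanged by $\ell\to\ell-\bz m$. It is therefore independent of $\bz$, and is a polynomial of degree at most four in $\zeta$.

Our main result is the following. \emph{Let $g=\eta+\phi\,\ell\ell$, with $\ell$ geodesic and with $\phi$ and the twist nonzero. The source of $g$ is null dust if and only if, near each point of a dense open set, $g$ has the form \eqref{eq:dc} in one of the following cases.}
\begin{enumerate}
\item[I.] \emph{The congruence is shear-free, $\zeta$ is invariant under translation by a constant real vector $e$, and $P=e\cdot\ell$.}
\item[II.] \emph{The congruence is shear-free, $\zeta$ is invariant under dilatations about a point $x_0$, and $P=(x-x_0)\cdot\ell$.}
\item[III.] \emph{For a real concircular tensor $L$, the function $\zeta(x)$ is a simple root of $\Delta(x,\zeta)=0$, and $P^2=L(\ell,\ell)>0$.}
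\end{enumerate}
By section \ref{sec:condition}, the same list classifies the single copies. Family I is the vacuum family of \cite{KS,DKS}. Family II has the exponential time dependence studied in \cite{Ivanov}. What is new is the general family III and the completeness of the list.

\subsection{Construction of the Families}\label{sec:construction}

Suppose that $P$ solves \eqref{eq:P}, and define the vector field $T=P\partial_V$ on the space of rays. This is the generator of retarded time in the gauge of constant mass, which is also used in \cite{Ivanov}. Equation \eqref{eq:P} says exactly that $T$ commutes with $D$. Thus
\begin{equation}\label{eq:algebra}
[T,D]=[T,\bar D]=0,\qquad [D,\bar D]=ibT,\qquad b=-2\Sigma/P\neq0,
\end{equation}
and the Jacobi identity gives $Tb=0$. Since $P=TV$, the functions $P$ and $TP$ satisfy \eqref{eq:shearfree} along with $V$.

The key fact, proved in Appendix \ref{app:rigidity}, is that \eqref{eq:shearfree} and \eqref{eq:algebra} imply
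\begin{equation}\label{eq:key}
TP=\omega P\qquad\text{or}\qquad T^2P=\epsilon P
\end{equation}
for a real \emph{constant} $\omega$ or $\epsilon$. We integrate the two alternatives in turn. On $T$-invariant functions $D$ acts as $\partial_\zeta$. A real $T$-invariant function annihilated by $D^2$ is therefore of the form $e\cdot\ell$, and one annihilated by $D^3$ is of the form $B(\ell,\ell)$.

\subsubsection*{Translations and Dilatations}

If $TP=\omega P$, then $P-\omega V$ is $T$-invariant and annihilated by $D^2$. Hence $P=\xi\cdot\ell$ with $\xi=\omega x+e$. For any $P$ of this form we have $\bar DP=\xi\cdot m$, and \eqref{eq:Z} gives
\begin{equation}
\xi^\mu\partial_\mu\zeta=-\frac1Z\left(\bar DP-\bar X_VP\right).
\end{equation}
So \eqref{eq:P} holds exactly when $\zeta$ is invariant under $\xi$. This gives family I for $\omega=0$ and family II for $\omega\neq0$, and shows that both consist of solutions.

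In family II, put $x_0=0$. The functions $\bar X=y+\zeta v$ and $V-\bz\bar X=u+\zeta\bar y$ are annihilated by $\bar D$, and their ratio is dilatation invariant. The ratio is thus a meromorphic function $\chi(\zeta)$, which can be chosen freely. We find
\begin{equation}
y+\zeta v=\chi(\zeta)\,(u+\zeta\bar y),\qquad \Sigma=-V\Im\frac{\chi'}{(1+\bz\chi)^2}.
\end{equation}

\subsubsection*{Concircular Tensors}

Now suppose that $T^2P=\epsilon P$ and that $TP$ is not a constant multiple of $P$. The function $TP-\epsilon V$ is $T$-invariant and annihilated by $D^2$, so
\begin{equation}\label{eq:TP}
TP=C\cdot\ell,\qquad C=\epsilon x+c ,
\end{equation}
for a constant real vector $c$. This equation has the first integral $P^2-\epsilon V^2-2(c\cdot\ell)V$. Each term in it is a product of two functions annihilated by $D^2$, so it is annihilated by $D^3$ and equals $B(\ell,\ell)$ for some $B$. Therefore
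\begin{equation}\label{eq:Psq}
P^2=\epsilon V^2+2(c\cdot\ell)V+B(\ell,\ell)=L(\ell,\ell).
\end{equation}
This proves \eqref{eq:main}. Families I and II also satisfy \eqref{eq:TP} and \eqref{eq:Psq}, with $L=\xi\otimes\xi$.

Using $\bar DV=\bar X$ and $\bar D\bar X=0$, we obtain $\bar DL(\ell,\ell)=2L(\ell,m)$ and $\bar DL(\ell,m)=L(m,m)$. Hence
\begin{equation}\label{eq:DP}
P\bar DP=L(\ell,m),\qquad P^3\bar D^2P=\Delta .
\end{equation}
Since $\bar D^2P=0$, the congruence is a root of $\Delta$.

To see that the root is simple, we differentiate $\Delta$ with respect to $x$ at fixed $\zeta$. We have $\partial_\rho L_{\mu\nu}=\eta_{\rho\mu}C_\nu+\eta_{\rho\nu}C_\mu$. At a point where $\Delta=0$ and $L(\ell,\ell)\ne0$, this gives
\begin{equation}\label{eq:dDelta}
d_x\Delta=2\Gamma\left(m-\frac{L(\ell,m)}{L(\ell,\ell)}\,\ell\right),\qquad
\Gamma=(C\cdot m)\,L(\ell,\ell)-(C\cdot\ell)\,L(\ell,m).
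\end{equation}
By \eqref{eq:TP} and \eqref{eq:DP}, $\Gamma=P^3\bar D(TP/P)$. If $\Gamma$ vanished on an open set, the real function $TP/P$ would be constant there. By the unique continuation established in Appendix \ref{app:rigidity}, it would be constant everywhere, which we have excluded. So $\Gamma\neq0$ on a dense open set. The identity $\Delta_\zeta\,d\zeta+d_x\Delta=0$ then shows that $\Delta_\zeta\neq0$ on this set.

Conversely, let $\zeta(x)$ be a simple root of $\Delta$, with nonzero twist and $L(\ell,\ell)>0$. By \eqref{eq:dDelta}, the form $d\zeta=-d_x\Delta/\Delta_\zeta$ is a combination of $\ell$ and $m$. The congruence is therefore geodesic and shear-free. Comparing with \eqref{eq:Z} gives $\bar X_V=L(\ell,m)/L(\ell,\ell)$. For $P^2=L(\ell,\ell)$, the first equation in \eqref{eq:DP} shows that this equals $\bar DP/P$. So \eqref{eq:P} holds, and the classification is complete.

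\subsection{Solutions without Symmetry}\label{sec:nosym}

At fixed $V$ and $\zeta$, the equation $\Delta=0$ is at most quadratic in $\bar X$, so family III can be written out in radicals. We do this for $\epsilon\neq0$. A translation sets $c=0$, and a rescaling of $P$ sets $\epsilon=\pm1$. Abbreviate $B(\ell,\ell)$ to $B$, and define $\sigma(\zeta)$ by
\begin{equation}
\epsilon\sigma^2=\tfrac14B_{\bz}^2-\tfrac12BB_{\bz\bz}.
\end{equation}
The right side is a quartic in $\zeta$ alone. Completing the square gives $\epsilon B\Delta=(B\bar X-\frac12B_{\bz}V)^2-\sigma^2P^2$. Where $B\ne0$, we thus have
\begin{align}
P^2&=\epsilon V^2+B,\qquad \bar X=\frac{B_{\bz}}{2B}\,V+\frac{\sigma}{B}\,P,\label{eq:explicit}\\
Z&=v-V\left[\frac{(\log|B|)_{\zeta\bz}}{2}+\frac{|B_\zeta|^2+4\epsilon|\sigma|^2}{4B^2}\right]-P\left[\partial_\zeta\Big(\frac\sigma B\Big)+\frac{\Re(\sigma B_\zeta)}{B^2}\right].
\end{align}
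In particular $\Sigma=-P\Im\partial_\zeta(\sigma/B)$. With $\ell$ and $m$ given by \eqref{eq:forms}, the metric and its source are
\begin{equation}\label{eq:metric}
g=-2\ell\,dv+2m\bar m+\frac{2Mr}{P^3|Z|^2}\,\ell^2,\qquad R_{\mu\nu}=\frac{6M\epsilon V}{P^5|Z|^2}\,\ell_\mu\ell_\nu .
\end{equation}
For $P>0$, the energy density is positive where $M\epsilon V>0$.

As an example, take real $\alpha$, $\beta$, $\gamma$ and
\begin{equation}\label{eq:triaxial}
B=\alpha(1+\zeta^2\bz^2)+\beta(\zeta^2+\bz^2)+2\gamma\zeta\bz,\qquad
\epsilon\sigma^2=\gamma^2\zeta^2-(\alpha\zeta^2+\beta)(\beta\zeta^2+\alpha),
\end{equation}
with $\alpha>0$. The eigenvalues of $B^\mu{}_\nu$ are $-\gamma/2\pm\alpha$ and $\gamma/2\pm\beta$. We assume that they are distinct, which means $\beta\neq0$ and $\gamma\neq\pm\alpha\pm\beta$. Near $\zeta=0$,
\begin{equation}
\partial_\zeta\Big(\frac\sigma B\Big)=\frac{\sigma(0)}{\alpha^2\beta}\left[(\alpha^2-\beta^2-\gamma^2)\zeta-2\beta\gamma\bz\right]+O(|\zeta|^3).
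\end{equation}
The constant $\sigma(0)$ is nonzero and either real or imaginary. The linear part of the twist is accordingly proportional to $\alpha^2-(\beta-\gamma)^2$ or to $\alpha^2-(\beta+\gamma)^2$. Neither vanishes, so these solutions twist.

\emph{The metrics \eqref{eq:metric} with \eqref{eq:triaxial} have no Killing vector.} To see this, write $g=\eta+h$ and let $\varphi$ belong to a local flow of isometries of $g$. It preserves the Ricci tensor and hence the direction of $\ell$. The flat metric $\varphi^*\eta=\eta+(h-\varphi^*h)$ is therefore a Kerr-Schild metric on the same congruence. By the uniqueness of $P$, it has the form \eqref{eq:dc} with some constant $M'$. Since $P_V\not\equiv0$, flatness forces $M'=0$.

So $\varphi$ is a Poincar\'e transformation that preserves $h$. The expression $\theta kk$ is cubic under rescalings of $k$ that are constant along rays, so $\varphi$ preserves $k$. The polynomial \eqref{eq:Psq} in $V$ determines $c$ and the traceless tensor $B$. Hence $\varphi$ fixes the origin and preserves $B$. No nonzero Lorentz generator commutes with a symmetric tensor having four distinct eigenvalues, so the flow is trivial.

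\section{Double Copies from Complex Worldlines}\label{sec:worldlines}

We now turn to the case left open in \cite{BDW}. A holomorphic worldline $z^\mu(\tau)$ defines functions $\tau(x)$ and $\zeta(x)$ by
\begin{equation}\label{eq:newman}
V=z(\tau)\cdot\ell,\qquad \bar X=z(\tau)\cdot m .
\end{equation}
This is the shear-free principal congruence of the complex Li\'enard-Wiechert field \cite{Newman}. We assume $\dot z\cdot\dot z\neq0$, and we consider a branch of \eqref{eq:newman} that twists. As in the generalized double copy of \cite{BDW}, we keep this congruence and allow any function $\phi$.

In section \ref{sec:eom} we show that a null dust source imposes an equation of motion on the worldline. In section \ref{sec:conics} we describe the worldlines that result.

\subsection{The Worldline Equation}\label{sec:eom}

Differentiating \eqref{eq:newman} gives
\begin{equation}\label{eq:tau}
\tau_V=\frac1{\dot z\cdot\ell},\qquad \bar D\tau=0,\qquad \bar X_V=\frac{\dot z\cdot m}{\dot z\cdot\ell}.
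\end{equation}
The differentials of $\tau$, $\zeta$ and $\bz$ are thus independent over $\mathbb C$. A holomorphic function of three variables that vanishes on the rays must then vanish identically, so we may treat these variables as independent. In them, $\bar D$ is the derivative with respect to $\bz$.

Suppose that the congruence carries a null dust metric. Then $T\tau=P/(\dot z\cdot\ell)$, and \eqref{eq:Psq} gives
\begin{equation}\label{eq:ratio}
(T\tau)^2=\frac{\epsilon(z\cdot\ell)^2+2(c\cdot\ell)(z\cdot\ell)+B(\ell,\ell)}{(\dot z\cdot\ell)^2}.
\end{equation}
Since $\bar DT\tau=T\bar D\tau=0$, the right side is independent of $\bz$. At fixed $\tau$ it is a rational function of $\zeta$ on the Riemann sphere. A pole would require $\dot z\cdot\ell$ to have a factor depending on $\zeta$ alone, which is impossible for non-null $\dot z$. So $T\tau$ depends only on $\tau$.

We can therefore choose a new holomorphic parameter $w$ with $Tw=1$. From now on dots denote $d/dw$. We have $P=\dot z\cdot\ell$ and $TP=\ddot z\cdot\ell$, so \eqref{eq:TP} becomes
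\begin{equation}\label{eq:eom}
\ddot z^\mu=\epsilon z^\mu+c^\mu,\qquad \epsilon,\ c^\mu\ \text{real}.
\end{equation}
Write $w=s+iG$. Then $TG=0$, so $G$ depends only on the direction of the ray. Applying \eqref{eq:algebra} to $w$, with $\bar Dw=0$ and $Dw=2iG_\zeta$, gives
\begin{equation}\label{eq:G}
\Sigma=P\,G_{\zeta\bz}.
\end{equation}
It remains to require that $V=z(s+iG)\cdot\ell$ be real for all $s$, with $G$ not harmonic. We solve this condition in Appendix \ref{app:reality}. After a real shift of $w$, the result is \eqref{eq:conic}.

\subsection{Complex Conics}\label{sec:conics}

Conversely, take any non-null worldline of the form \eqref{eq:conic}. Put $w=s+iG$, and let $\mathsf S(G)=\sin(\sqrt\epsilon\,G)/\sqrt\epsilon$, with $\mathsf S(G)=G$ for $\epsilon=0$. The addition formulas for solutions of $\dddot f=\epsilon\dot f$ give
\begin{equation}\label{eq:Imz}
\Im z=\dot f(s)\left[\mathsf S(G)\,\lambda+\mathsf S'(G)\,a\right].
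\end{equation}
If $z$ is real on an open set of rays, then $X=z\cdot\bar m$, so $\ell=(\dot z\cdot\ell)\,dw$ and there is no twist. On a twisting branch the reality of $V$ therefore requires
\begin{equation}
\mathsf S(G)\,\lambda\cdot\ell+\mathsf S'(G)\,a\cdot\ell=0,
\end{equation}
which fixes $G$ as a function of direction. It follows that $P=\dot z\cdot\ell=\partial V/\partial s$ is real. By \eqref{eq:tau} it satisfies $\bar DP=\dot z\cdot m=\bar X_VP$, which is \eqref{eq:P}.

We have proved the second result stated in the introduction. \emph{A twisting congruence generated by a non-null complex worldline carries a null dust Kerr-Schild metric if and only if the worldline has the form \eqref{eq:conic}.} The metric is unique up to the constant $M$.

To interpret this, use $t=f(w)$ as the parameter. Since $\ddot f-\epsilon f$ is constant, $\dot f^2$ is a real polynomial $\mathsf p(t)$ of degree at most two, and
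\begin{equation}
z(t)=x_0+\lambda t+ia\sqrt{\mathsf p(t)} .
\end{equation}
For timelike $\lambda$, this describes a center that moves uniformly and a spin vector of fixed direction whose square is quadratic in time. Constant $\mathsf p$ gives Kerr. The simplest accelerating example is $f=w^2/2$, for which $G=-a\cdot\ell/\lambda\cdot\ell$ and $P=s\,\lambda\cdot\ell$. If $\lambda$ is timelike and future directed, its energy density is positive in every direction for $s>0$ and $M>0$.

Each of these metrics is invariant under the Lorentz transformations about $x_0$ that fix $\lambda$ and $a$. When these are rotations, the metric belongs to the axisymmetric class of Kramer and Herlt \cite{Herlt,Exact}, and we do not claim it as new. Our result shows that a symmetry is forced. In particular, no non-null worldline generates the solutions \eqref{eq:triaxial}.

A worldline \eqref{eq:conic} that is not straight is a nondegenerate conic with real equations, so it is invariant under complex conjugation. Now take an accelerating real worldline and displace it by $ia_0$, with $a_0\neq0$ constant. The conjugate of this curve is its translate by $-2ia_0$, and no nondegenerate conic is invariant under a translation. The displaced curve is therefore not of the form \eqref{eq:conic}. This excludes the Kerr source accelerating along its spin axis, which was the example considered in \cite{BDW}. It also excludes every other way of accelerating a source with a constant imaginary displacement.

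\section{Discussion and Conclusion}

We have classified the twisting Kerr-Schild double copies with null dust on four-dimensional Minkowski space. The Einstein and Maxwell equations reduce to the same condition \eqref{eq:P}, and all of its solutions are normalized by a concircular tensor. Twist makes the problem rigid. Without twist, the trajectory and the mass are free functions of time. With twist, the time dependence is fixed by finitely many constants.

This qualifies the picture of \cite{BDW} in two ways. Accelerating complex worldlines do have twisting double copies, but only when they are the conics \eqref{eq:conic}. In addition, non-null worldlines do not account for all local solutions, since the generic member of family III has no symmetry. We do not claim that these generic solutions describe isolated bodies. For \eqref{eq:triaxial}, the function $\sigma$ has four branch points on the sphere of directions.

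We have not classified metrics whose source includes an electromagnetic stress-energy tensor, but the gauge theory half of our result restricts them. For $A=\psi\ell$, the tensor $F^{\mu\nu}$ and the volume form are the same in $g$ and in $\eta$. Suppose that a charged Kerr-Schild solution has a decaying potential along a twisting shear-free congruence, as Kerr-Newman does. If its current vanishes or lies along the rays, the congruence must belong to family I, II or III.

Our argument does not cover Maxwell fields with an independent radiative component, or curved backgrounds. Concircular tensors exist on every space of constant curvature \cite{RM}, so it is natural to ask whether \eqref{eq:main} also governs radiating double copies in (A)dS. We leave this question open.

\appendix

\section{Reduction of the Field Equations}\label{app:field}

Here we derive \eqref{eq:einstein}--\eqref{eq:current}. For a geodesic $\ell$, the mixed Ricci tensor is linear in $h_{\mu\nu}=\phi\ell_\mu\ell_\nu$ \cite{Exact,BDW}. With $\Psi=\partial_\sigma(\phi\ell^\sigma)$, it is
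\begin{equation}\label{eq:linear}
2R^\mu{}_\nu=\partial^\mu(\Psi\ell_\nu)+\partial_\nu(\Psi\ell^\mu)-\Box(\phi\ell^\mu\ell_\nu).
\end{equation}
This is symmetric when the index is lowered with $\eta$, and $R^\mu{}_\nu\ell^\nu$ is proportional to $\ell^\mu$. In particular $R_{\mu\nu}\ell^\mu\ell^\nu=0$, so any null dust must move along $\ell$.

\paragraph{Screen components.}
Let $O_{ik}=\partial_k\ell_i$ be the optical matrix on the two-dimensional screen. The screen components of \eqref{eq:linear} vanish when
\begin{equation}\label{eq:screen}
\Psi\,O_{(ij)}=\phi\,O_{ik}O_{jk},
\end{equation}
which is the optical constraint of \cite{OPP}. Write $O=\vartheta\,1+\varsigma+\varpi\varepsilon$, with $\varsigma$ the shear and $\varepsilon$ a rotation by a right angle. The traceless part of \eqref{eq:screen} is $(\Psi-2\phi\vartheta)\varsigma=2\phi\varpi\,\varepsilon\varsigma$. The matrices $\varsigma$ and $\varepsilon\varsigma$ are orthogonal, so $\phi\varpi\neq0$ forces $\varsigma=0$.

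Now $\vartheta=-r/|Z|^2$, $\vartheta^2+\varpi^2=|Z|^{-2}$ and $\Psi=-|Z|^{-2}\partial_r(|Z|^2\phi)$. The trace of \eqref{eq:screen} becomes $r\,\partial_r(|Z|^2\phi)=|Z|^2\phi$. Hence
\begin{equation}
\phi=\frac{2\M r}{|Z|^2},\qquad \Psi=-\frac{2\M}{|Z|^2},
\end{equation}
with $\M$ constant along the rays.

\paragraph{The current.}
For $A=\psi\ell$ we have
\begin{equation}
\ell\cdot j=\partial_r\left(|Z|^{-2}\partial_r(|Z|^2\psi)\right)+2|Z|^{-2}\psi .
\end{equation}
This vanishes when $|Z|^2\psi$ is a combination of $r$ and $r^2-\Sigma^2$. Decay removes the second solution, leaving $A=\Re(\Q\ell/Z)$. From \eqref{eq:forms} and \eqref{eq:Z},
\begin{equation}
d\ell=2i\Sigma\,d\zeta\wedge d\bz+(X_Vd\zeta+\bar X_Vd\bz)\wedge\ell,\qquad \bar DZ=-2i\Sigma\bar X_V .
\end{equation}
Setting $E=D\Q+2X_V\Q$, we find
\begin{equation}
d\Big(\frac{\Q\ell}{Z}\Big)=H+\Q\,d\zeta\wedge d\bz-\frac{\bar E}{Z}\,\ell\wedge d\bz .
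\end{equation}
Here $H$ is $\Q Z^{-2}(\ell\wedge dv+\bar m\wedge m)$ plus a multiple of $\ell\wedge d\zeta$, and both of these forms are self-dual. Since $d\zeta\wedge d\bz$ is imaginary, $F$ is the real part of the self-dual form $H-(E/\bar Z)\,\ell\wedge d\zeta$. The exterior derivative of this form gives the current:
\begin{equation}
\iota_j\left(|Z|^2\,dv\wedge\ell\wedge d\zeta\wedge d\bz\right)
=d\left[\Q\,d\zeta\wedge d\bz+\frac{E}{\bar Z}\,\ell\wedge d\zeta-\frac{\bar E}{Z}\,\ell\wedge d\bz\right].
\end{equation}
The overall constant is fixed by the case $X=0$, $\Q=\Q(V)$, where $j^v=\Q_V/r^2$. Reading off components,
\begin{equation}\label{eq:jcomp}
j^\zeta=\frac{\bar E}{Z^2|Z|^2},\qquad |Z|^2j^v=\Q_V+O(1/r),
\end{equation}
and the correction to $j^v$ vanishes when $E=0$. This proves \eqref{eq:maxwell} and \eqref{eq:current}.

\paragraph{The remaining Einstein equations.}
Contract \eqref{eq:linear} with the constant vector $\partial_u$, which has $\ell\cdot\partial_u=1$. The result is
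\begin{equation}
2R^\mu{}_u=j^\mu+\partial_u(\Psi\ell^\mu),
\end{equation}
where $j$ is the current computed above with $\Q=2\M$. The contraction with $\ell_\mu$ vanishes. Equation \eqref{eq:Z} gives $\partial_u\zeta=\bar X_V/Z$ and $\bar m^\mu\partial_\mu\zeta=-1/Z$. With \eqref{eq:jcomp}, we obtain
\begin{equation}
R^\zeta{}_u=\frac{\bar D\M+3\bar X_V\M}{Z^2|Z|^2},\qquad R^v{}_u=\frac{2\M_V}{|Z|^2}+O(r^{-3}).
\end{equation}
So $R^\mu{}_\nu=\Phi\,\ell^\mu\ell_\nu$ exactly when \eqref{eq:einstein} holds. The Bianchi identity then makes $\Phi|Z|^2$ constant along the rays. Since $R^v{}_u=-\Phi$, the limit $r\to\infty$ gives \eqref{eq:ricci}.

\section{Rigidity of the Time Dependence}\label{app:rigidity}

Here we prove \eqref{eq:key}. We first show that $P$ lies in a finite-dimensional space on which $T$ acts. We then use a conserved Wronskian to constrain the spectrum of $T$. We work on a connected neighborhood in the space of rays. Reversing the sign of $P$ and $T$ if necessary, we take $b=e^\nu>0$.

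\subsection{A Closed Linear System}

The algebra \eqref{eq:algebra} gives
\begin{equation}
[D^2,\bar D^2]=i\left\{2b(D\bar D+\bar DD)+2b_\zeta\bar D+2b_{\bz}D+b_{\zeta\bz}\right\}T .
\end{equation}
Applying this to $V$ shows that the operator in braces annihilates $P$. We also have $D^2P=\bar D^2P=0$.

These equations simplify in terms of spin-weighted derivatives. On a quantity of spin $n$, define
\begin{equation}
\eth=b^{-1/2}\left(D-\tfrac n2\nu_\zeta\right),\qquad \ethb=b^{-1/2}\left(\bar D+\tfrac n2\nu_{\bz}\right).
\end{equation}
These operators raise and lower the spin by one, obey the Leibniz rule, and commute with $T$. Let
\begin{equation}
K=\nu_{\zeta\bz}/b,\qquad S=\left(\nu_{\zeta\zeta}-\tfrac12\nu_\zeta^2\right)/b ,
\end{equation}
which are $T$-invariant and have spins $0$ and $2$. Then
\begin{equation}\label{eq:comm}
[\eth,\ethb]=iT+nK,\qquad \ethb S=\eth K .
\end{equation}
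The equations for $P$ become, for the spin zero function $p=b^{1/2}P$,
\begin{equation}\label{eq:system}
\eth^2p=\tfrac12Sp,\qquad \ethb^2p=\tfrac12\bar Sp,\qquad
\eth\ethb p=\left(\tfrac14K+\tfrac i2T\right)p,\qquad \ethb\eth p=\left(\tfrac14K-\tfrac i2T\right)p .
\end{equation}
Let $\mathcal E$ be the space of complex solutions of \eqref{eq:system}. It is invariant under $T$.

Applying the commutator \eqref{eq:comm} to $\eth p$ and to $\ethb p$ gives
\begin{align}
(6iT+3K)\,\eth p+2S\,\ethb p+(\eth K)\,p&=0,\label{eq:first}\\
(-6iT+3K)\,\ethb p+2\bar S\,\eth p+(\ethb K)\,p&=0 .
\end{align}
Applying $\ethb$ to \eqref{eq:first} gives
\begin{equation}\label{eq:second}
T^2p+(\ethb K)\,\eth p+(\eth K)\,\ethb p+\tfrac13\left(\tfrac34K^2+|S|^2+\ethb\eth K\right)p=0 .
\end{equation}
Equations \eqref{eq:system}--\eqref{eq:second} express every first derivative of $(p,Tp,\eth p,\ethb p)$ linearly in terms of these four functions. A solution is therefore determined by their values at one point. In particular $\dim\mathcal E\le4$, and a solution that vanishes on an open set vanishes everywhere.

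\subsection{A Conserved Wronskian}

For $p_1,p_2\in\mathcal E$ and an operator $\mathcal O$, write $\langle\mathcal O\rangle=p_1\mathcal Op_2-p_2\mathcal Op_1$. Define
\begin{equation}
W=\langle\eth\rangle,\quad \tilde W=\langle\ethb\rangle,\quad U=\langle T\rangle,\quad
J=\ethb p_1\,\eth p_2-\ethb p_2\,\eth p_1,\quad N=J-\tfrac i2U .
\end{equation}
The system \eqref{eq:system} gives
\begin{equation}\label{eq:W}
\eth W=\ethb\tilde W=0,\qquad \ethb W=N,\qquad \eth\tilde W=-N .
\end{equation}
The commutator acting on $W$ and $\tilde W$ then gives
\begin{equation}\label{eq:N}
\eth N=(iT+K)W,\qquad \ethb N=(iT-K)\tilde W .
\end{equation}
The commutator acting on $N$ gives $3iTN=-(\ethb K)W-(\eth K)\tilde W$. By \eqref{eq:second}, the right side equals $\langle T^2\rangle=TU$. The antisymmetric bilinear expression $\Theta(p_1,p_2)=3iN-U$ is therefore conserved:
\begin{equation}\label{eq:conserved}
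T\Theta(p_1,p_2)=\Theta(Tp_1,p_2)+\Theta(p_1,Tp_2)=0 .
\end{equation}

We claim that \emph{$\Theta$ cannot vanish identically on a two-dimensional $T$-invariant subspace of $\mathcal E$ on which $T$ is not a multiple of the identity.}

Let $\kappa$ be the trace of $T$ on such a subspace, and let $\delta^2=\kappa^2-4\det T$ be its discriminant. We may take $p_2=Tp_1$. Then $U\not\equiv0$. Otherwise $Tp_1/p_1$ would be $T$-invariant where it is defined. It would then be a root of the characteristic polynomial, and hence locally constant, so $p_1$ and $p_2$ would be dependent. We work on an open set where $U\neq0$.

On the subspace, $T$ multiplies each Wronskian by $\kappa$, and we have the identities
\begin{align}
2UJ&=W\,\ethb U-\tilde W\,\eth U,\label{eq:ida}\\
2\langle T\eth\rangle&=\kappa W+\eth U,\label{eq:idb}\\
2U\,\eth^2U&=2SU^2+(\eth U)^2-\delta^2W^2 .\label{eq:idc}
\end{align}
If $T$ is diagonalizable, these follow by expanding in an eigenbasis, where $U=\delta\,p_1p_2$, and using $\eth^2p_i=\frac12Sp_i$. They are polynomial identities in the matrix of $T$ and the values of $p_i$, $\eth p_i$, $\ethb p_i$ and $S$. They therefore also hold for a Jordan block.

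Suppose that $\Theta=0$. Then $N=-iU/3$ and $J=iU/6$, and \eqref{eq:N} becomes
\begin{equation}\label{eq:dU}
\eth U=3i(i\kappa+K)W,\qquad \ethb U=3i(i\kappa-K)\tilde W .
\end{equation}
Substituting into \eqref{eq:ida} gives
\begin{equation}\label{eq:Usq}
U^2=-18KW\tilde W ,
\end{equation}
so $K$, $W$ and $\tilde W$ are nonzero. The Wronskian of \eqref{eq:first} is $6i\langle T\eth\rangle+3KW+2S\tilde W=0$. With \eqref{eq:idb} and \eqref{eq:dU}, it becomes
\begin{equation}\label{eq:S}
S\tilde W=3(i\kappa+K)W .
\end{equation}
Differentiating \eqref{eq:Usq}, and using \eqref{eq:W} and \eqref{eq:dU}, we find
\begin{equation}\label{eq:dK}
3\tilde W\,\eth K=-i(i\kappa+2K)U,\qquad 3W\,\ethb K=-i(i\kappa-2K)U .
\end{equation}
Finally, \eqref{eq:dU} gives $\eth^2U=3iW\eth K$. We insert this and \eqref{eq:dU}--\eqref{eq:dK} into \eqref{eq:idc} and divide by $W^2$. The result is $-36K(i\kappa+2K)=-108K(i\kappa+K)-9(i\kappa+K)^2-\delta^2$, or
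\begin{equation}
45K^2+90i\kappa K-9\kappa^2+\delta^2=0 .
\end{equation}
So $K$ is locally constant. Then \eqref{eq:dK} gives $i\kappa+2K=i\kappa-2K=0$, and hence $K=0$. This contradicts \eqref{eq:Usq} and proves the claim.

\subsection{The Spectrum}

Let $\pi$ be the monic polynomial of least degree with $\pi(T)p=0$, where $p=b^{1/2}P$. It exists because $\mathcal E$ is finite-dimensional, and it is real because $p$ is real.

Let $\pi_2$ be any complex quadratic factor of $\pi$. The element $(\pi/\pi_2)(T)p$ generates a two-dimensional invariant subspace on which $T$ is not a multiple of the identity. On this subspace \eqref{eq:conserved} reads $\kappa\Theta=0$, so the claim gives $\kappa=0$. Thus any two roots of $\pi$, counted with multiplicity, sum to zero.

If $\pi$ had degree three or more, all of its roots would vanish. There would then be $p'\in\mathcal E$ with $T^3p'=0$ and $T^2p'\neq0$. Equation \eqref{eq:conserved} would give $\Theta(Tp',T^2p')=-\Theta(p',T^3p')=0$, contradicting the claim for the span of $Tp'$ and $T^2p'$. Hence $\pi(T)$ is $T-\omega$ or $T^2-\epsilon$. Since $Tb=0$, this proves \eqref{eq:key}.

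\section{Reality Conditions for the Worldline}\label{app:reality}

Here we find the solutions of \eqref{eq:eom} for which $z(s+iG)\cdot\ell$ is real for all $s$, with $G(\zeta,\bz)$ not harmonic. By rescaling $T$ we take $\epsilon=0$ or $\pm1$. For a constant vector $Y$, we write $[Y]=Y\cdot\ell$. We use unique factorization of polynomials in $\zeta$ and $\bz$. Recall that $[Y]$ is irreducible unless $Y$ is null. If $Y$ is null, then $\log[Y]$ is harmonic.

\paragraph{The case $\epsilon=0$, $c=0$.}
Here $z=Yw+Y'$. The coefficient of $s$ in $z\cdot\ell$ is $[Y]$, so $Y$ is real. This is \eqref{eq:conic} with $f=w$.

\paragraph{The case $\epsilon=0$, $c\neq0$.}
Here $z=\frac12cw^2+Yw+Y'$. Reality of the coefficients of $s^1$ and $s^0$ gives
\begin{equation}
[c]\,G=-[\Im Y],\qquad [\Re Y]\,[\Im Y]=[c]\,[\Im Y'].
\end{equation}
It follows that $c$ is proportional to $\Re Y$ or to $\Im Y$, where we allow a zero multiple. For non-null $c$ this follows from irreducibility. For null $c$, the two factors of $[c]$ are complex conjugates, and a real polynomial divisible by one is divisible by both.

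Since $G$ is not constant, $\Im Y$ is not a multiple of $c$. So $\Re Y$ is a multiple of $c$, and a real shift of $w$ removes it. Then $\Im Y'=0$, and we obtain \eqref{eq:conic} with $f=w^2/2$.

\paragraph{The case $\epsilon=1$.}
Here $z=x_0+Ye^w+Y'e^{-w}$ with $x_0=-c$ real. Replacing $w$ by $-w$ if necessary, we take $Y\neq0$. Both $[Y]e^{iG}$ and $[Y']e^{-iG}$ must be real, so $e^{2iG}=[\bar Y]/[Y]$. Since $G$ is not harmonic, $Y$ is neither null nor proportional to $\bar Y$.

The product $[Y][Y']$ is real, and is therefore divisible by $[\bar Y]$. Hence $Y'=\mu\bar Y$ with $\mu$ real. Writing $Y=\lambda+ia$ gives \eqref{eq:conic} with $f=e^w+\mu e^{-w}$.

\paragraph{The case $\epsilon=-1$.}
Here $z=x_0+Ye^{iw}+Y'e^{-iw}$ with $x_0=c$ real. Reality requires $e^{2G}=[Y]/[\bar Y']$, so $[Y][Y']$ is real. Since $G$ is not harmonic, $Y$ and $Y'$ are not both null, and $Y$ is not proportional to $\bar Y'$.

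Replacing $w$ by $-w$ if necessary, we take $Y$ non-null. Then $[Y]$ divides $[\bar Y][\bar Y']$, so $Y$ is proportional to $\bar Y$. A real shift of $w$ makes $Y$ real, and then $Y'$ is real as well. This is \eqref{eq:conic} with $f=\cos w$, $\lambda=Y+Y'$ and $a=Y'-Y$.

\end{document}
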